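\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thkj}{Theorem (Khintchine, Jarn\'{\i}k)}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hf}{\mathcal{H}^f}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\dist}{\operatorname{dist}}

\title{A covering proof of the ubiquity theorem for Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11K60, 28A78}

\begin{document}

\begin{abstract}
Beresnevich, Dickinson and Velani proved that the $\limsup$ set attached to a
locally ubiquitous system has infinite Hausdorff $f$-measure when a natural sum
diverges. We give a short, self-contained proof under their original
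hypotheses. Given a fine family of balls of bounded $f$-volume, we use nested
balls to find one point of the $\limsup$ set that the family misses. The tools
are a counting inequality, a greedy selection and summation by parts. No Cantor
set or measure is constructed, and no full measure theorem is needed as input.
The same argument yields the Khintchine-type law for Ahlfors regular measures.
For completeness, their companion theorem on the ambient measure is also proved
in full generality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the classical example}\label{basic}
Let $\psi:\R^+\to\R^+$ be decreasing, and let $W(\psi)$ consist of the
$x\in[0,1]$ such that $|x-p/q|<\psi(q)$ for infinitely many pairs of integers
$(p,q)$ with $0\le p\le q$ and $q\ge1$. Two classical laws describe the size of
this set. In their modern form they read as follows.

\begin{thkj}
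The Lebesgue measure of $W(\psi)$ is $0$ or $1$ according as $\sum q\psi(q)$
converges or diverges. If $f$ is a dimension function such that $f(r)/r$ is
decreasing and tends to infinity as $r\to0$, then $\hf(W(\psi))$ is $0$ or
$\infty$ according as $\sum qf(\psi(q))$ converges or diverges.
\end{thkj}

The convergence halves follow from the obvious cover of $W(\psi)$. For the
divergence halves every cover has to be ruled out. Beresnevich, Dickinson and
Velani \cite{BDV} showed that this requires only one fact about the rationals,
called local ubiquity, and they proved both laws in an abstract setting.

\subsection{The general setup and the problem}
Let $(\Omega,d)$ be a compact metric space with a non-atomic Borel probability
measure $m$. Balls are open and centred in $\Omega$. We write $r(B)$ for the
radius of $B$, and $tB$ for the concentric ball of radius $t\,r(B)$. For
$X\subset\Omega$ put $\De(X,\lambda):=\{x:\dist(x,X)<\lambda\}$.

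A \emph{dimension function} is a continuous increasing $f:\R^+\to\R^+$ with
$f(r)\to0$ as $r\to0$. The Hausdorff measure $\hf(X)$ is the limit as
$\eta\to0$ of $\inf\sum_i f(r(A_i))$, taken over countable covers of $X$ by
balls $A_i$ of radius at most $\eta$. Monotonicity is always meant in the weak
sense.

We are given a countable family $\cR=(R_\alpha)_{\alpha\in J}$ of subsets of
$\Omega$, the \emph{resonant sets}, with weights $\beta_\alpha>0$. Only
finitely many weights lie below any given bound. For an \emph{approximating
function}, that is, a decreasing $\psi:\R^+\to\R^+$, set
\[
\La=\La(\psi):=\{x\in\Omega:\ \dist(x,R_\alpha)<\psi(\beta_\alpha)
\text{ for infinitely many }\alpha\in J\}.
\]

\begin{problem}
When is $m(\La)$ positive, and when is $\hf(\La)$ infinite?
\end{problem}

The two main theorems of \cite{BDV}, stated in \S\ref{statements}, answer these
questions. The Hausdorff measure theorem is much the harder, and its proof takes
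some twenty-five pages there. Our purpose is to prove it simply. The whole proof
is in \S\ref{counting} and \S\ref{proof2}.

The idea is as follows. Fix a supposed cover of $\La$, and call a ball
\emph{light} if the members of the cover that meet it have small total volume
compared with it. We show that every light ball contains a much smaller light
ball that is well approximated by a resonant set. Otherwise we could enlarge the
cover, at finite cost, so that it covers the resonant sets at each level by
balls that are not too small, and the divergent sum forbids this. A nested
sequence of light balls then shrinks to an uncovered point of $\La$.

\section{Ubiquity and the standing conditions}

The definitions in this section are those of \cite[\S2]{BDV}, in shorter
notation.

\subsection{The sequences and the sets $X_n$}
Fix positive increasing sequences $l=(l_n)$ and $u=(u_n)$ with $l_n<u_n$ and
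$l_n\to\infty$. Fix also $\rho:\R^+\to\R^+$ with $\rho(r)\to0$ as $r\to\infty$.
Write
\[
\psi_n:=\psi(u_n),\qquad \rho_n:=\rho(u_n),\qquad
X_n:=\bigcup_{l_n<\beta_\alpha\le u_n}R_\alpha .
\]
We call $n$ the \emph{level}. Since $\psi$ decreases and $l_n\to\infty$, the
sequence $(\psi_n)$ decreases and
\begin{equation}\label{incl}
\limsup_{n\to\infty}\De(X_n,\psi_n)\subset\La .
\end{equation}
The function $\rho$ is \emph{$u$-regular} if there is $\theta<1$ with
$\rho_{n+1}\le\theta\rho_n$ for all large $n$.

\subsection{The conditions on the measure}
Throughout, every ball has positive measure and $m$ is doubling, that is,
$m(2B)\ll m(B)$. With $r_0>0$ fixed, one of the following is also assumed.
\begin{itemize}
\item[(M1)] $m(B(c,r))\asymp m(B(c',r))$ for all $n$, all $c,c'\in X_n$ and all
$r<r_0$.
\item[(M2)] There is $\delta>0$ such that $m(B(x,r))\asymp r^\delta$ for all
$x\in\Omega$ and $r\le r_0$.
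\end{itemize}
Under (M2) the upper bound $m(B(x,r))\ll r^\delta$ holds for every $r>0$,
because $m$ is finite. Constants implied by $\ll$ and $\asymp$ never depend on
the level, or on the balls and covers under discussion.

\subsection{The intersection conditions}
There is $\gamma$ with $0\le\gamma\le\dim\Omega$ such that, for all large $n$,
all $\alpha$ with $\beta_\alpha\le u_n$, all $c\in R_\alpha$ and all
$0<\lambda\le\rho_n$,
\begin{align}
m\big(B(c,\tfrac12\rho_n)\cap\De(R_\alpha,\lambda)\big)
 &\gg m(B(c,\lambda))\,(\rho_n/\lambda)^\gamma, \tag{I1}\label{I1}\\
m\big(A\cap B(c,3\rho_n)\cap\De(R_\alpha,3\lambda)\big)
 &\ll m(B(c,\lambda))\,(r(A)/\lambda)^\gamma. \tag{I2}\label{I2}
\end{align}
Here $A$ is any ball centred on a resonant set with $r(A)\le3\rho_n$. When the
resonant sets are points, both conditions hold with $\gamma=0$.

\subsection{Ubiquitous systems}
Assume the intersection conditions. The pair $(\cR,\beta)$ is \emph{locally
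$m$-ubiquitous relative to $(\rho,l,u)$} if there is $\kappa>0$ such that every
ball $B$ with $r(B)\le r_0$ satisfies
\begin{equation}\label{ub}
m\big(B\cap\De(X_n,\rho_n)\big)\ge\kappa\,m(B)\qquad\text{for all }n\ge n_0(B).
\end{equation}
It is \emph{globally $m$-ubiquitous} if \eqref{ub} holds for $B=\Omega$.

\subsection{A remark on earlier proofs}
Ubiquity goes back to Dodson, Rynne and Vickers \cite{DRV} and to the regular
systems of Baker and Schmidt \cite{BS}. In \cite{BDV}, Theorem~\ref{T2} below is
proved by building a Cantor subset of $\La$ and estimating a measure on it. Two
constructions are used, and in the main one each level is assembled from many
sub-levels. A lighter framework for resonant points is given in \cite{BV2}.

The shortest later route that we know has two stages. One first applies
Theorem~\ref{T1} to enlarged neighbourhoods, which takes a second moment estimate
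and a density argument. One then applies a mass transference principle: that of
Beresnevich and Velani \cite{BV} for points, or those of Allen and Beresnevich
\cite{ABe} and Allen and Baker \cite{AB} for more general sets. The second stage
has been simplified several times. Hussain and Simmons \cite{HS} reduce it to a
Vitali-type lemma and a short construction of a measure on a tree of balls.
Eriksson-Bique \cite{EB} and He \cite{He} derive it from general theorems on
Hausdorff content. The proof given here uses neither stage.

Some of its ingredients are old. Defeating a given cover by nested sets is, as we
recall it, the method of Jarn\'{\i}k \cite{J1,J2} and of \cite{BS}. Among recent
papers, \cite{EB} is the closest in spirit. The greedy selection is Vitali's
device, and Lemma~\ref{net} is a count made in \cite[\S9.1]{BDV}. What we have not
seen elsewhere is the combination of Lemmas~\ref{cost} and~\ref{step}, in which
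summation by parts does the work of both the sub-levels and the second moment
estimate.

\section{Statements of the main theorems}\label{statements}

These are Theorems 1 and 2 of \cite{BDV}. Under (M1), let $v_n(r)$ be the measure
of the ball of radius $r$ about a fixed point of $X_n$. (Ubiquity makes $X_n$
non-empty for large $n$, and we discard the other levels.) Put
\[
a_n:=\frac{v_n(\psi_n)}{v_n(\rho_n)}\Big(\frac{\rho_n}{\psi_n}\Big)^{\gamma},
\qquad
b_{st}:=\frac{\rho_s^\gamma}{v_s(\rho_s)}\cdot\frac{v_t(\psi_t)}{\psi_t^\gamma}.
\]

\begin{theorem}\label{T1}
Let $m$ satisfy {\rm(M1)}, let $(\cR,\beta)$ be globally $m$-ubiquitous relative
to $(\rho,l,u)$, and let $\psi$ be an approximating function. Suppose either that
$\limsup\psi_n/\rho_n>0$, or that
\begin{equation}\label{quasi}
\sum_{n=1}^\infty a_n=\infty\qquad\text{and}\qquad
\sum_{\substack{s<t\le Q\\ \psi_s<\rho_t}}b_{st}\ll\Big(\sum_{n\le Q}a_n\Big)^2
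\quad\text{for large }Q .
\end{equation}
Then $m(\La)>0$. If the system is locally $m$-ubiquitous, then $m(\La)=1$.
\end{theorem}

\begin{theorem}\label{T2}
Let $m$ satisfy {\rm(M2)}, let $(\cR,\beta)$ be locally $m$-ubiquitous relative
to $(\rho,l,u)$, and let $\psi$ be an approximating function. Let $f$ be a
dimension function such that $r^{-\delta}f(r)$ is decreasing and tends to
infinity as $r\to0$, and such that $r^{-\gamma}f(r)$ is increasing. Put
\[
g_n:=f(\psi_n)\,\psi_n^{-\gamma}\rho_n^{\gamma-\delta},\qquad
G:=\limsup_{n\to\infty}g_n .
\]
Then $\hf(\La)=\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] $G=0$, the function $\rho$ is $u$-regular, and $\sum g_n=\infty$;
\item[(ii)] $0<G\le\infty$.
\end{itemize}
\end{theorem}

\section{Remarks and corollaries}

We shall prove that $\hf(\La\cap B)=\infty$ for every ball $B$. The proof of
Theorem~\ref{T2} does not use Theorem~\ref{T1}. On the contrary, it gives the
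form of Theorem~\ref{T1} that is most often applied, which is part of
\cite[Corollary 2]{BDV}.

\begin{corollary}\label{C1}
Assume {\rm(M2)} and local $m$-ubiquity with $\gamma<\delta$. If $\rho$ is
$u$-regular and $\sum(\psi_n/\rho_n)^{\delta-\gamma}=\infty$, then $m(\La)=1$.
\end{corollary}

Regularity of $\rho$ is used in only one line of the proof. Stopping just before
that line gives a criterion with no regularity assumption.

\begin{corollary}\label{C2}
In Theorem~\ref{T2}, put $h_n:=f(\psi_n)\psi_n^{-\gamma}$. Then $\hf(\La)=\infty$
also when $\sum(1-h_{n+1}/h_n)\,g_n=\infty$.
\end{corollary}

Both are proved in \S\ref{corproofs}.

\section{The classical results}

We recall from \cite[\S\S2.4, 6]{BDV} how \S\ref{basic} fits in. Take
$\Omega=[0,1]$ with Lebesgue measure, and resonant points $p/q$ of weight $q$, so
that $\delta=1$ and $\gamma=0$. Let $I\subset[0,1]$ be an interval and $Q=6^n$. By
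Dirichlet's theorem each $x\in I$ satisfies $|x-p/q|<1/(qQ)$ for some $q\le Q$.
For large $n$, the $x\in I$ for which this happens with $q\le Q/6$ have measure at
most
\[
\sum_{q\le Q/6}\frac{2\,(q\,m(I)+3)}{qQ}\le\tfrac12 m(I).
\]
So \eqref{ub} holds with $l_n=6^{n-1}$, $u_n=6^n$ and $\rho(r)=6r^{-2}$. By Cauchy
condensation, Corollary~\ref{C1} and Theorem~\ref{T2} give the divergence halves
of the theorems of Khintchine and Jarn\'{\i}k.

\section{Two counting lemmas}\label{counting}

Under local ubiquity, let $B$ be a ball with $r(B)\le r_0$. Under global
ubiquity, let $B=\Omega$ and read $tB$ as $\Omega$. Let $C_n$ be a maximal subset
of $X_n\cap\frac14B$ whose points are at mutual distance at least $8\rho_n$. It is
finite by compactness. For each $c\in C_n$ fix a resonant set $R_c$ of level $n$
that contains $c$.

\begin{lemma}\label{net}
For $n$ large in terms of $B$, the balls $B(c,\rho_n)$ with $c\in C_n$ are
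disjoint, lie in $\frac12B$, and have total measure $\asymp m(B)$.
\end{lemma}

\begin{proof}
Only the lower bound needs comment. For large $n$, each point of
$\frac18B\cap\De(X_n,\rho_n)$ is within $\rho_n$ of $X_n\cap\frac14B$, and hence
within $9\rho_n$ of $C_n$. By \eqref{ub} and doubling,
\[
m(B)\ll\kappa\,m(\tfrac18B)\le\sum_{c\in C_n}m(B(c,9\rho_n))
\ll\sum_{c\in C_n}m(B(c,\rho_n)).\qedhere
\]
\end{proof}

The next lemma says what it costs to cover $X_n$. It involves neither $\psi$ nor
$f$.

\begin{lemma}\label{cost}
Assume {\rm(M2)} and local $m$-ubiquity. There is $c_0>0$ with the following
property. If $r(B)\le r_0$ and $n$ is large in terms of $B$, then every finite
family $\cC$ of balls covering $X_n\cap\frac12B$ satisfies
\[
c_0\,r(B)^\delta\le\sum_{A\in\cC}r(A)^\delta
+\rho_n^{\delta-\gamma}\sum_{A\in\cC}r(A)^\gamma .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{net}, $r(B)^\delta\ll\rho_n^\delta\,\#C_n$. We split $C_n$ in two.

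Let $C'$ consist of the $c\in C_n$ such that $B(c,\rho_n)$ meets some $A\in\cC$
with $r(A)>\rho_n$. Then $B(c,\rho_n)\subset3A$. As the balls $B(c,\rho_n)$ are
disjoint, comparing measures gives $\rho_n^\delta\,\#C'\ll\sum_{A\in\cC}r(A)^\delta$.

Now let $c\in C_n\setminus C'$. Let $\cC_c$ consist of the members of $\cC$ that
meet $R_c\cap B(c,\rho_n)$. They cover this set and have radii at most $\rho_n$.
Pick $y_A\in A\cap R_c$ for each $A\in\cC_c$, and take $\lambda>0$ smaller than
$\frac12\rho_n$ and than all these radii. Every point of
$B(c,\frac12\rho_n)\cap\De(R_c,\lambda)$ is within $\lambda$ of
$R_c\cap B(c,\rho_n)$, so it lies in one of the balls $B(y_A,3r(A))$. Apply
\eqref{I1} to that set and \eqref{I2} to these balls. After cancelling
$m(B(c,\lambda))\lambda^{-\gamma}$ we get
\[
\rho_n^\gamma\ll\sum_{A\in\cC_c}r(A)^\gamma .
\]
The families $\cC_c$ are disjoint, because the points of $C_n$ are $8\rho_n$
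apart. Summing over $c$ gives
$\rho_n^\delta\,\#(C_n\setminus C')\ll\rho_n^{\delta-\gamma}\sum_{A\in\cC}r(A)^\gamma$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

This section is not needed for Theorem~\ref{T2}. It is the second moment argument
of \cite[\S9]{BDV} in condensed form, and we claim no new idea in it.

With $B$ as in \S\ref{counting}, it suffices to show that
\begin{equation}\label{dens}
m(\La\cap B)\gg m(B).
\end{equation}
In the global case this says $m(\La)>0$. In the local case we use the Lebesgue
density theorem for doubling measures \cite[Theorem 1.8]{Hei}: for a Borel set
$E$, one has $m(E\cap B(x,r))/m(B(x,r))\to0$ as $r\to0$ for almost every
$x\notin E$. Thus \eqref{dens} forces $m(\La)=1$.

Suppose first that $\psi_n\ge k\rho_n$ for some $k\in(0,1]$ and infinitely many
$n$. For large such $n$, the balls $B(c,k\rho_n)$ with $c\in C_n$ lie in
$B\cap\De(X_n,\psi_n)$. By Lemma~\ref{net} and doubling, their union has measure
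$\gg m(B)$. Since $m(\limsup E_n)\ge\limsup m(E_n)$ for any Borel sets $E_n$,
\eqref{dens} follows from \eqref{incl}.

We may therefore assume \eqref{quasi}, and that $\psi_n\le\frac12\rho_n$ for large
$n$. For such $n$ and $c\in C_n$ put
\[
T_c:=B(c,\tfrac12\rho_n)\cap\De(R_c,\psi_n),\qquad
E_n:=\bigcup_{c\in C_n}T_c\ \subset\ B\cap\De(X_n,\psi_n).
\]
By \eqref{I1}, \eqref{I2} and (M1), $m(T_c)\asymp a_n\,m(B(c,\rho_n))$. Hence
$m(E_n)\asymp a_n m(B)$.

Let $s<t$ be large. For $c\in C_s$ take a maximal $2\psi_s$-separated subset $Y$
of $R_c\cap B(c,\rho_s)$. The balls $B(y,\psi_s)$ with $y\in Y$ are disjoint and
lie in $B(c,2\rho_s)\cap\De(R_c,\psi_s)$, so $\#Y\ll(\rho_s/\psi_s)^\gamma$ by
\eqref{I2}. The balls $B(y,3\psi_s)$ cover $T_c$. Since
$\#C_s\asymp m(B)/v_s(\rho_s)$, the set $E_s$ is covered by
$\ll a_s\,m(B)/v_s(\psi_s)$ balls $A$ of radius $3\psi_s$ centred on $X_s$. For
each such $A$ there are two cases.
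\begin{itemize}
\item If $\psi_s\ge\rho_t$, then $B(c,\rho_t)\subset2A$ for every $c\in C_t$ such
that $T_c$ meets $A$. So $m(A\cap E_t)\ll a_t\,m(2A)\ll a_t\,v_s(\psi_s)$.
\item If $\psi_s<\rho_t$, then $A$ meets at most one $T_c$ with $c\in C_t$. So
\eqref{I2} gives $m(A\cap E_t)\ll v_t(\psi_t)(\psi_s/\psi_t)^\gamma$.
\end{itemize}
Summing over $A$, we find that $m(E_s\cap E_t)\ll a_sa_t\,m(B)$ in the first case
and $m(E_s\cap E_t)\ll b_{st}\,m(B)$ in the second. Fix a large $N$. By the
Cauchy--Schwarz inequality and \eqref{quasi}, for all large $Q$,
\[
m\Big(\bigcup_{n\ge N}E_n\Big)\ge
\frac{\big(\sum_{N\le n\le Q}m(E_n)\big)^2}{\sum_{N\le s,t\le Q}m(E_s\cap E_t)}
\gg m(B),
\]
with a constant independent of $N$. Letting $N\to\infty$ gives \eqref{dens}. \qed

\section{Proof of Theorem \ref{T2}}\label{proof2}

\subsection{Preliminaries}\label{prelim}
The hypotheses on $f$ force $\gamma<\delta$. They also give
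$f(tr)\le t^\delta f(r)$ for $t\ge1$. We may assume that
\begin{equation}\label{hyp}
\rho_{n+1}\le\theta\rho_n\ \text{ for some $\theta<1$ and all large $n$},\qquad
\sum g_n=\infty,\qquad \psi_n\to0 .
\end{equation}
Indeed, the first two conditions are given in case (i). In case (ii) they hold
along a subsequence on which $g_n$ is bounded away from zero and $\rho_n$ at least
halves at each step. We keep only those levels, which does not affect
\eqref{incl}, \eqref{ub} or Lemma~\ref{cost}.

If $\psi_n$ does not tend to $0$, then $\La=\Omega$, because \eqref{ub} gives
$\dist(x,X_n)\to0$ for every $x$. The theorem is then immediate, since every cover
of a ball $B$ with $r(B)\le r_0$ has $\sum r(A_i)^\delta\gg r(B)^\delta$, while
$r^{-\delta}f(r)\to\infty$.

Now let $(A_i)$ be a countable family of balls, with radii $r_i$, such that
$\sum f(r_i)<\infty$. Then also $\sum r_i^\delta<\infty$. Put
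$\varepsilon:=2^{-\delta-2}c_0$, where $c_0$ comes from Lemma~\ref{cost}. Call a
ball $B$ with $r(B)\le r_0$ \emph{light} if
\[
\sum_{i:\,A_i\cap B\ne\emptyset}r_i^\delta\ \le\ \varepsilon\,r(B)^\delta .
\]

\subsection{Light balls contain light balls}

\begin{lemma}\label{step}
If $B$ is light, then for infinitely many $n$ there is $x\in X_n\cap\frac12B$ such
that $B(x,\psi_n)$ is light.
\end{lemma}

\begin{proof}
Suppose not. Choose $N$ so large that, for all $n\ge N$, no such ball is light,
Lemma~\ref{cost} applies to $B$, and $\rho_{n+1}\le\theta\rho_n$. As $\psi_N\to0$,
we may also require that $\psi_N<\frac12r(B)$ and
\begin{equation}\label{tail}
4^\delta\varepsilon^{-1}\sum_{i:\,r_i<\psi_N}r_i^\delta\ \le\ \tfrac14c_0\,r(B)^\delta .
\end{equation}

\smallskip\noindent\emph{Step 1: enlarging the family.}
Start with the family $\cC$ of all $2A_i$ such that $A_i$ meets $B$. For
$n=N,N+1,\dots$ in turn, do the following: as long as some $x\in X_n\cap\frac12B$
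lies in no member of $\cC$ of radius at least $\psi_n$, add $B(x,4\psi_n)$ to
$\cC$. Each stage ends, by compactness. The final family has this property:
\begin{equation}\label{covers}
\text{for each $n\ge N$, the members of $\cC$ of radius at least $\psi_n$ cover }
X_n\cap\tfrac12B .
\end{equation}

List the added balls in order as $B(x_k,4t_k)$, so that
$\psi_N\ge t_1\ge t_2\ge\cdots$. Put $D_k:=B(x_k,t_k)\subset B$. If $A_i$ meets
$D_k$, then $r_i<t_k$; otherwise $x_k\in2A_i$ and the $k$th ball would not have
been added. No $A_i$ meets both $D_j$ and $D_k$ with $j<k$; otherwise
$d(x_j,x_k)<t_j+2r_i+t_k<4t_j$, and again the $k$th ball would not have been added.

Since $D_k$ is not light, and $r^{-\delta}f(r)$ is decreasing,
\[
\varepsilon\,t_k^\delta\le\sum_{i:\,A_i\cap D_k\ne\emptyset}r_i^\delta
\qquad\text{and hence}\qquad
\varepsilon f(t_k)\le\sum_{i:\,A_i\cap D_k\ne\emptyset}f(r_i).
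\]
Sum these over $k$. Each $i$ occurs at most once, and only if $r_i<\psi_N$. By
\eqref{tail}, the added balls contribute at most $\frac14c_0r(B)^\delta$ to
$\sum_{A\in\cC}r(A)^\delta$. So do the balls $2A_i$, because $B$ is light.
Therefore
\begin{equation}\label{cheap}
\sum_{A\in\cC}r(A)^\delta\le\tfrac12c_0\,r(B)^\delta
\qquad\text{and}\qquad
\sum_{A\in\cC}f(r(A))<\infty .
\end{equation}

\smallskip\noindent\emph{Step 2: summation by parts.}
By \eqref{cheap}, only finitely many members of $\cC$ have radius at least
$\psi_n$. By \eqref{covers}, Lemma~\ref{cost} applies to them. With the first part
of \eqref{cheap} it gives
\begin{equation}\label{Sn}
S_n:=\sum_{A\in\cC:\ r(A)\ge\psi_n}r(A)^\gamma\ \ge\
c\,\rho_n^{\gamma-\delta}\qquad(n\ge N),
\end{equation}
where $c:=\frac12c_0r(B)^\delta$. The function $h(r):=r^{-\gamma}f(r)$ is
increasing, so $h_n:=h(\psi_n)$ is decreasing. For $M>N$ and any $r>0$,
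\[
h(r)\ \ge\ h_M\mathbf 1_{\{r\ge\psi_M\}}
+\sum_{n=N}^{M-1}(h_n-h_{n+1})\mathbf 1_{\{r\ge\psi_n\}},
\]
because the right side telescopes to $h_n$ for the least $n\in[N,M]$ with
$\psi_n\le r$, and vanishes if there is no such $n$. Take $r=r(A)$, multiply by
$r(A)^\gamma$, sum over $A\in\cC$ and use \eqref{Sn}. This gives
\begin{equation}\label{abel}
\frac1c\sum_{A\in\cC}f(r(A))\ \ge\ h_M\rho_M^{\gamma-\delta}
+\sum_{n=N}^{M-1}(h_n-h_{n+1})\rho_n^{\gamma-\delta}.
\end{equation}
Now $h_n\rho_n^{\gamma-\delta}=g_n$, and
$h_{n+1}\rho_n^{\gamma-\delta}\le\theta^{\delta-\gamma}g_{n+1}$ by regularity. So
the right side of \eqref{abel} is at least
$(1-\theta^{\delta-\gamma})\sum_{n=N}^Mg_n$. This tends to infinity with $M$,
contradicting \eqref{cheap}.
\end{proof}

\subsection{Completion of the proof}\label{finish}
We first show that
\begin{equation}\label{miss}
\text{if $B$ is light, then the balls $A_i$ do not cover $\La\cap B$.}
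\end{equation}
Starting from $B_0:=B$, Lemma~\ref{step} gives levels $n_1<n_2<\cdots$ and light
balls $B_k=B(z_k,\psi_{n_k})$ with $z_k\in X_{n_k}\cap\frac12B_{k-1}$ and
$\psi_{n_k}<\frac12r(B_{k-1})$. The closure of $B_k$ lies in $B_{k-1}$, so by
compactness some point $z$ lies in every $B_k$. By \eqref{incl}, $z\in\La\cap B$.
If $z$ belonged to some $A_i$, lightness would give
$r_i^\delta\le\varepsilon\psi_{n_k}^\delta$ for all $k$, which is impossible. This
proves \eqref{miss}.

Finally, suppose that $\hf(\La\cap B)<F<\infty$ for some ball $B$ with
$r(B)\le r_0$. For every $\eta>0$ there is a cover $(A_i)$ of $\La\cap B$ with
$r_i\le\eta$ and $\sum f(r_i)\le F$. Then
\[
\sum_i r_i^\delta\le F\,\eta^\delta/f(\eta),
\]
and the right side tends to $0$ with $\eta$. For small $\eta$ the ball $B$ is
therefore light, contradicting \eqref{miss}. Hence $\hf(\La\cap B)=\infty$. \qed

\subsection{Proofs of the corollaries}\label{corproofs}
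As in \S\ref{prelim}, we may assume that $\psi_n\to0$.

For Corollary~\ref{C1}, take $f(r)=r^\delta$, so that \eqref{hyp} holds. Given
\eqref{hyp} and $\gamma<\delta$, the proof of \eqref{miss} does not use the
condition $r^{-\delta}f(r)\to\infty$. So if $r(B)\le r_0$, every cover of
$\La\cap B$ by balls has $\sum r_i^\delta>\varepsilon r(B)^\delta$. Let
$U\supset\La\cap B$ be open. The $5r$-covering lemma \cite[Theorem 1.2]{Hei} gives
disjoint balls in $U$, of radii at most $r_0$, whose fivefold dilates cover $U$.
Hence $m(U)\gg r(B)^\delta$. By outer regularity \eqref{dens} holds, and the
density theorem gives $m(\La)=1$.

For Corollary~\ref{C2}, note that the first two conditions in \eqref{hyp} served
only to make the right side of \eqref{abel} unbounded in $M$. Since
$(h_n-h_{n+1})\rho_n^{\gamma-\delta}=(1-h_{n+1}/h_n)g_n$, the new hypothesis does
this directly. \qed

\end{document}
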